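# Darcy's law for a freely dissolving porous medium: global solutions and homogenisation through topological changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a porous medium of period $\varepsilon$ whose mineral dissolves in a Stokes flow. Each point of the interface moves at a speed set by the concentration at that point. There is no surface tension, no averaging over grains and no ansatz for their shape. On any finite time interval we prove that weak solutions exist for small $\varepsilon$, and that all weak solutions converge, along subsequences, to solutions of van Noorden's formally derived level-set model. Concentrations and pore shapes converge uniformly. The mineral may form corners, be perforated, break apart and vanish.

## 1. The problem and the result

The fluid occupies an unknown region $\Omega(t)$, with outer normal $n$ and normal velocity $V$. The velocity $v$, pressure $p$ and solute concentration $u$ satisfy

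$$
\begin{aligned}
&-\varepsilon^2\Delta v+\nabla p=f,\qquad \operatorname{div}v=0 &&\text{in }\Omega(t),\\
&\partial_tu+v\cdot\nabla u-\Delta u=F(u) &&\text{in }\Omega(t),\\
&v=0,\qquad \partial_nu=(\rho-u)V &&\text{on }\partial\Omega(t),\\
&V=\varepsilon g(u)\ \text{ on the mineral},\qquad V=0\ \text{ on the insoluble skeleton}.
\end{aligned}\tag{1}
$$

Here $\rho$ is the density of the mineral and $g$ is the dissolution rate.

### Earlier work

Van Noorden [1] upscaled a model of this type by formal expansion. He obtained Darcy flow and transport, coupled to a level-set equation in each cell. The closest rigorous results are the following.

* Wiedemann and Peter [2] derived Darcy's law when the evolution is prescribed by diffeomorphisms.
* Gahn and Pop [3] and Wiedemann and Peter [4] treated spherical grains whose radii follow the surface average of the reaction. Gahn, Peter, Pop and Wiedemann [5] added Stokes flow. Grains are not allowed to vanish.
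* Eden and Höfer [6] obtained convergence rates for dilute spheres. They write that the problem with normal velocity "determined directly by the interfacial reaction (without averaging)" "seems currently out of reach".
* Eden [7] allowed changes of shape in an osmosis model with surface tension and without flow. His result is local in time and concerns small normal graphs, so it excludes topological changes.
* Gärttner, Knabner and Ray [8] constructed local strong solutions of upscaled level-set models.

The works [2–7] all use a map to a fixed reference domain. No such map exists once the topology changes, and we use none.

### Setting

Let $d\in\{2,3\}$ and $1/\varepsilon\in\mathbb N$. The macroscopic domain $\mathbb T$ and the cell $Y$ are copies of $\mathbb R^d/\mathbb Z^d$. We identify sets and functions on them with periodic ones on $\mathbb R^d$. Periodic functions are integrated over one period, and balls are balls in $\mathbb R^d$. We assume the following.

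**(H1)** $P\subset E\subsetneq\mathbb R^d$ are nonempty, connected, periodic open sets. The set $P$ is a Lipschitz domain and $E$ is a $C^2$ domain.

**(H2)** $\rho>1$. The functions $g,F$ are Lipschitz on $[0,1]$ and extended continuously by constants. The rate $g$ is nonincreasing and positive on $[0,1)$, with $g(1)=0$. Also $F(0)\ge0\ge F(1)$.

**(H3)** $u_0$ is Lipschitz on $\mathbb T$ with $0\le u_0<1$, and $f$ is continuous on $[0,\infty)\times\mathbb T$.

The initial pore space is $\varepsilon P$, the mineral is $\varepsilon(E\setminus P)$, and the skeleton is the complement of $\varepsilon E$. The solid may be connected. Saturation is $u=1$, and a standard example is $g(u)=1-u^2$.

We describe the interface by the time $\tau(x)$ at which $x$ dissolves. A **front** on $[0,T]$ is a continuous periodic function $\tau:\varepsilon\overline E\to[0,T]$ with $\{\tau=0\}=\varepsilon\overline P$. The value $T$ means "not dissolved before $T$". Put $\Omega(0)=\varepsilon P$ and, for $t>0$,

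$$\Omega(t)=\{x\in\varepsilon E:\tau(x)<t\},\qquad Q=\{(t,x):0<t<T,\ x\in\Omega(t)\},\qquad \chi=1_Q .$$

For a smooth front, $V=1/|\nabla\tau|$. In general we use the scaled descending slope

$$S\tau(x)=\varepsilon\limsup_{z\to x}\frac{(\tau(x)-\tau(z))_+}{|x-z|}.$$

For a function $u$ on $Q$, let $u^*$ and $u_*$ be its essential upper and lower limits at points of $\overline Q$.

**Definition.** A *weak solution* of (1) on $[0,T]$ consists of a front $\tau$ and functions $v,u$ with the following properties.

**(a)** For each $t\in(0,T)$, the field $v(t)\in H^1_0(\Omega(t))^d$ is the variational solution of the Stokes problem. It is extended by zero.

**(b)** We have $0\le u\le\rho$ and $\nabla u\in L^2(Q)$. For all $\varphi\in C_c^\infty([0,T)\times\mathbb T)$,

$$\iint_Q\big[(u-\rho)\partial_t\varphi+(uv-\nabla u)\cdot\nabla\varphi+F(u)\varphi\big]+\int_{\varepsilon P}(u_0-\rho)\varphi(0)=0.\tag{2}$$

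**(c)** At every $x$ with $0<\tau(x)<T$,

$$g\big(u^*(\tau(x),x)\big)\,S\tau(x)\le1\le g\big(u_*(\tau(x),x)\big)\,S\tau(x).\tag{3}$$

**(d)** The fluid is undersaturated: $\operatorname{ess\,sup}u<1$.

For smooth solutions, (2) is the transport equation with its boundary and initial conditions. Condition (3) is the metric form of a viscosity solution of $\varepsilon g(u)|\nabla\tau|=1$; compare [9]. No uniformity in $\varepsilon$ is required in (d).

### The limit model

Let $\mathsf d$ be the geodesic distance in $\overline E$, and let $\mathsf d_P=\mathsf d(\cdot,\overline P)$. Put

$$P_s=\{y\in E:\mathsf d_P(y)<s\}\quad(s>0),\qquad P_s=P\quad(s\le0).$$

The porosity $\theta$, the symmetric diffusivity matrix $D$ and the permeability $K$ are defined by

$$\theta(s)=\int_{P_s}1,\qquad \xi\cdot D(s)\xi=\inf_{w\in H^1(P_s)}\int_{P_s}|\xi+\nabla w|^2,\qquad K(s)\xi=\int_{P_s}w_\xi .$$

All functions here are periodic, and $w_\xi\in H^1_0(P_s)^d$ is the Stokes flow with viscosity $1$ and force $\xi$. The limit system is

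$$
\begin{aligned}
&\partial_t\big(\theta(s)(u-\rho)\big)+\operatorname{div}\big(uv-D(s)\nabla u\big)=\theta(s)F(u),\qquad u(0)=u_0,\\
&v=K(s)(f-\nabla p),\qquad \operatorname{div}v=0,\\
&\partial_ts=g(u),\qquad s(0)=0 .
\end{aligned}\tag{4}
$$

The function $\Phi=\mathsf d_P(y)-s(t,x)$ solves $\partial_t\Phi+g(u)|\nabla_y\Phi|=0$ for $y\in E\setminus\overline P$. Thus (4) is the level-set model with its cell equation solved explicitly.

The matrices $D$ and $K$ are bounded and nondecreasing in $s$. They are uniformly positive, because the connected set $P$ supports divergence-free periodic fields with any given mean. We do not need them to be continuous.

**Theorem.** *Assume (H1)–(H3) and let $T<\infty$. There are $\varepsilon_0,\sigma,\nu>0$ and $C<\infty$ such that the following hold for $\varepsilon\le\varepsilon_0$.*

**(A) Existence.** *A weak solution on $[0,T]$ exists. For every weak solution, $u\le1-\sigma$ and $\tau$ is Lipschitz. If $\tau$ is differentiable at $x\in\varepsilon E$ and $0<\tau(x)<T$, then $u^*=u_*$ at $(\tau(x),x)$, and $1/|\nabla\tau|=\varepsilon g(u)$ there.*

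**(B) Shape of the pores.** *For every weak solution $(\tau_\varepsilon,v_\varepsilon,u_\varepsilon)$ there is a function $\bar u_\varepsilon$ with*

$$\|\bar u_\varepsilon\|_{C^\nu([0,T]\times\mathbb T)}\le C,\qquad \|u_\varepsilon-\bar u_\varepsilon\|_{L^\infty(Q_\varepsilon)}\le C\varepsilon^\nu .\tag{5}$$

*With $s_\varepsilon(t,x)=\int_0^tg(\bar u_\varepsilon(t',x))\,dt'$, we have for all $0<t\le T$*

$$\{x:x/\varepsilon\in P_{s_\varepsilon(t,x)-C\varepsilon^\nu}\}\subset\Omega_\varepsilon(t)\subset\{x:x/\varepsilon\in P_{s_\varepsilon(t,x)+C\varepsilon^\nu}\}.\tag{6}$$

**(C) Homogenisation.** *Every sequence of weak solutions with $\varepsilon\to0$ has a subsequence along which $\bar u_\varepsilon\to u$ and $s_\varepsilon\to s$ uniformly and, for a.e. $t$,*

$$v_\varepsilon(t)\rightharpoonup v(t)\ \text{ in }L^2(\mathbb T),\qquad \|p_\varepsilon(t)-p(t)\|_{L^2(\Omega_\varepsilon(t))/\mathbb R}\to0 .$$

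*The limit is a weak solution of (4), with $u\in C^\nu\cap L^2(0,T;H^1)$ and $p\in L^\infty(0,T;H^1)$.*

By Rademacher's theorem and the coarea formula, (A) gives the classical velocity law at almost every point of the front, for almost every time. Part (C) also gives existence for (4) on every finite time interval.

**Scope.** The theorem concerns dissolution; precipitation and clogging are not covered. The condition $v=0$ describes a reaction that preserves total volume, so the source term in $\operatorname{div}v$ found in [2] is absent. We do not prove uniqueness for (1) or (4).

### Method

A region that expands at a speed between two positive constants remains a John domain, whatever happens to its topology. For eikonal equations in free space this is due to Davoli and Stefanelli [10]. Interior cone conditions were used earlier for a crystal growth model in [11]. Section 2 proves a local version with obstacles.

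This geometry yields a Morrey bound for the Stokes flow that uses no periodicity of the evolved pores (Section 3). It then yields pointwise and Hölder bounds for $u$ that use no trace inequality (Section 4). Sections 5 and 6 prove the theorem for rates bounded below. Section 7 shows that the fluid stays away from saturation, which removes that restriction.

## 2. Geometry of an expanding pore space

Fix $0<m\le M$. In Sections 2–6, the constants $c,C$ and all exponents depend only on the data, on $m,M$, and on an upper bound for $T$.

In the proofs of Lemmas 1–4 we use the variable $y=x/\varepsilon$ and keep the names $\tau$ and $\Omega(t)$. In this variable $S$ is the ordinary descending slope.

We use three standard facts about the fixed domains. They follow from boundary charts, connectedness and periodicity. First, for some $L$,

$$|y-z|\le\mathsf d(y,z)\le|y-z|\min(L,\,1+L|y-z|).\tag{7}$$

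In particular, slopes may be computed with $\mathsf d$. Next, write $\delta_G=\min(1,\operatorname{dist}(\cdot,\mathbb R^d\setminus G))$. For $G\in\{P,E\}$ and $R<\infty$ there is $C$ with the following properties.

**(G1)** For $y\in\overline G$ and $0<r\le R$, there is $z$ with $|z-y|\le r$ and $\delta_G(z)\ge r/C$.

**(G2)** Points $y,z\in G$ with $|y-z|\le R$ are joined by a unit-speed curve $\zeta$ of length at most $C|y-z|$, such that $C\delta_G(\zeta(l))\ge\min(\delta_G(y)+l,\ \delta_G(z))$.

**Lemma 1.** *Let $w:\overline E\to\mathbb R$ be continuous. Let $b<w(y)$, $a>0$ and $N=\{\mathsf d(y,\cdot)\le R\}$.*

*(i) If $Sw\le a$ on $N\cap\{b<w<w(y)\}$, then $w(y)-b\le a\,\mathsf d(y,z)$ for every $z\in N$ with $w(z)=b$.*

*(ii) If $Sw\ge a$ on $N\cap\{b<w\le w(y)\}$ and $aR>w(y)-b$, then $w(y)-b\ge a\,\mathsf d(y,z)$ for some $z$ with $w(z)=b$.*

*Proof.* (i) A geodesic from $y$ to $z$ has a subarc from level $w(y)$ to level $b$ whose interior lies strictly between these levels. On it the lower right Dini derivative of $w$ is at least $-a$.

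(ii) For $a'<a$ close to $a$, let $z$ minimise $\max(w,b)+a'\mathsf d(y,\cdot)$. Comparison with $y$ gives $w(z)\le w(y)$ and $a'\mathsf d(y,z)\le w(y)-b$, so $z\in N$. If $w(z)>b$, minimality gives $Sw(z)\le a'$, which is impossible. Hence $w(z)\le b$. Let $a'\uparrow a$ and take a point of $\{w\le b\}$ nearest to $y$. ∎

Call a front **admissible** if it satisfies:

**(A1)** $|\tau(y)-\tau(z)|\le\mathsf d(y,z)/m$.

**(A2)** Whenever $0\le t\le\tau(y)<T$, there is $z$ with $\tau(z)=t$ and $\mathsf d(y,z)\le M(\tau(y)-t)$.

By Lemma 1, a front with $1/M\le S\tau\le1/m$ on $\{0<\tau<T\}$ is admissible. For fixed $\varepsilon$, the admissible fronts form a compact set under uniform convergence. Indeed, (A1) and (A2) pass to limits, and (A2) with $t=0$ preserves the zero set.

Until the end of Section 4, $\tau$ is any admissible front.

A bounded domain $U$ is a *$c$-John domain* if every point can be joined to a fixed centre by a unit-speed curve $\zeta$ in $U$ with $\operatorname{dist}(\zeta(l),\partial U)\ge cl$. Fix a ball $B_*\subset P\cap(0,1)^d$.

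**Lemma 2.** *For $0<t\le T$ and $j\in\mathbb Z^d$ there is a $c$-John domain $U_j$ of diameter at most $C$ such that, in the variable $y$,*
$$\Omega(t)\cap(j+[0,2]^d)\subset U_j\subset\Omega(t).$$

*Proof.* Take $y_0$ in the set on the left, and let $\kappa\in(0,1]$. Write $\lambda_i=t-\tau(y_i)$. By (A2), choose points $y_i$ successively with

$$\lambda_{i+1}=\min((1+\kappa)\lambda_i,\,t),\qquad |y_{i+1}-y_i|\le M\kappa\lambda_i .$$

Stop at the first point $y_N\in\overline P$. Choose $z_i$ near $y_i$ by (G1) with $r=\kappa\lambda_i$, using $G=E$ for $i<N$ and $G=P$ for $i=N$. Put $z_{-1}=y_0$. For $0\le i\le N$, join $z_{i-1}$ to $z_i$ in $E$ by (G2).

The $i$-th piece has length at most $C\kappa\lambda_i$ and lies in $B(y_i,C\kappa\lambda_i)$, with $C$ independent of $\kappa$. By (A1) and (7),

$$E\cap B(y_i,m\lambda_i/L)\subset\Omega(t).$$

Fix $\kappa$ so small that the piece lies in the concentric ball of half this radius. On the piece we then have $\delta_{\Omega(t)}\ge\min(\delta_E,m\lambda_i/(2L))$. By (G2), this is at least $c\lambda_i$ if $i\ge1$. If $i=0$, it is at least $c$ times the length travelled. The $\lambda_i$ grow geometrically, except possibly at the last step, so pieces $0,\dots,i$ have total length at most $C\lambda_i$.

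Finally, join $z_N$ to the centre of $j+B_*$ in $P$ by (G2). After a length $l$ on this last piece, $\delta_P\ge c(t+l)$. The complete curve $\zeta$ therefore has length at most $C$ and satisfies $\delta_{\Omega(t)}(\zeta(l))\ge cl$.

Let $U_j$ be the union of the balls $B(\zeta(l),\delta_{\Omega(t)}(\zeta(l)))$ over all $y_0$ and $l$. From a point of such a ball, of radius $\delta$, go straight to its centre and then follow $\zeta$. On the straight part, the distance to $\partial U_j$ is at least the length travelled. After a further length $l'$, it is at least $\max(cl',\delta-l')\ge c'(\delta+l')$. ∎

We use two known results for a $c$-John domain $U$ of diameter at most $C$. Their constants depend only on these two bounds and on $d$.

**(J1)** [12] $\ \inf_a\|w-a\|_{L^2(U)}\le C\|\nabla w\|_{L^2(U)}$ and $\inf_a\|w-a\|_{L^{d/(d-1)}(U)}\le C\|\nabla w\|_{L^1(U)}$.

**(J2)** [13, 14] Every $q\in L^2(U)$ of mean zero equals $\operatorname{div}w$ for some $w\in H^1_0(U)^d$ with $\|w\|_{H^1}\le C\|q\|_{L^2}$.

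John domains need not admit Sobolev extensions, so we use an averaging operator instead. For a function $w$ of $x\in\Omega(t)$, define $\Pi w(\varepsilon j)$ to be the mean of $w$ on $\varepsilon(j+B_*)$. Interpolate multilinearly on each cell $\varepsilon(j+[0,1]^d)$. On that cell, for every constant $a$,

$$|\Pi w-a|+\varepsilon|\nabla\Pi w|\le C\varepsilon^{-d}\|w-a\|_{L^1(\varepsilon U_j)}.\tag{8}$$

The sets $U_j$ have bounded overlap. Write $A^+$ for the $C\varepsilon$-neighbourhood of a set $A$. Summing (J1) and (8) over cells gives

$$\|\nabla\Pi w\|_{L^2(A)}+\varepsilon^{-1}\|w-\Pi w\|_{L^2(A\cap\Omega(t))}\le C\|\nabla w\|_{L^2(A^+\cap\Omega(t))}.\tag{9}$$

In the same way, $\|\nabla\Pi w\|_{L^1}$ and $\|w-\Pi w\|_{L^{d/(d-1)}}$ are bounded by $C\|\nabla w\|_{L^1}$. Apply the usual Sobolev inequality to $\Pi w$. For $w$ of bounded support in $\mathbb R^d$, with no condition on $\partial\Omega(t)$, we obtain

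$$\|w\|_{L^{d/(d-1)}(\Omega(t))}\le C\|\nabla w\|_{L^1(\Omega(t))}.\tag{10}$$

The next lemma replaces a bound on the area of the front.

**Lemma 3.** *There is $\alpha_1>0$ such that, in the variable $x$, for $r\le1$ and $0\le t_2-t_1\le r^2$,*
$$|B_r\cap\Omega(t_2)\setminus\Omega(t_1)|\le Cr^{d+\alpha_1}.$$

*Proof.* Work in the variable $y$. Put $h=t_2-t_1$ and $N=\Omega(t_2)\setminus\Omega(t_1)$. We claim that every ball $B(y_0,l)$ with $8Mh\le l\le1$ contains a ball of radius $cl$ that misses $N$.

We may assume that there is $y\in N\cap B(y_0,l/2)$. By (A2), there is $z$ with $|z-y|\le l/4$ and $\tau(z)=(\tau(y)-l/(4M))_+$. If $\tau(z)=0$, then (G1) gives the required ball inside $P$. Otherwise (A1) gives $\tau<t_2-l/(8M)\le t_1$ on $E\cap B(z,cl)$. This proves the claim.

Hence there is a fixed integer $n$ with the following property. If a cube of side between $Ch$ and $1$ is divided into $n^d$ equal cubes, one of them misses $N$. By iteration, $N$ fills a fraction at most $C(h/l)^{\alpha_1}$ of any cube of side $l\le1$. Now cover the ball of radius $r/\varepsilon$ by cubes of side $l=r$. ∎

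**Lemma 4.** *The porosity $\theta$ is Lipschitz, with a constant depending only on $P$ and $E$.*

*Proof.* Let $s>0$, $r=\min(s,r_0)$ and $0<h\le r$, where $r_0$ is a small constant. Put $N=P_{s+h}\setminus P_s$. For $y\in N$, let $\zeta$ be a shortest unit-speed geodesic from $y$ to $\overline P$, and set $\xi(l)=(\zeta(l)-y)/l$.

By (7), $1-Cl\le|\xi(l)|\le1$. The parallelogram law then gives

$$|\xi(l)-\xi(2l)|^2\le1-|\xi(2l)|^2\le Cl .$$

So, for small $r_0$, all the vectors $\xi(2^{-i}r)$ lie within $1/10$ of one member $e$ of a fixed finite set of unit vectors.

Suppose $0<a\le r$ and $y+ae\in E$. Choose $l=2^{-i}r$ with $l/2<a\le l$. Then $|y+ae-\zeta(l)|\le3l/5$, so the geodesic distance between these points is at most $3l/4$. Therefore

$$\mathsf d_P(y+ae)\le\mathsf d_P(y)-a/4 .$$

Let $N_e$ be the relatively closed subset of $N$ where this holds for all such $a$. The sets $N_e$ cover $N$. If two points of $N_e$ lie on a line parallel to $e$ and are at most $r$ apart, they are at most $4h$ apart. By Fubini, $|N\cap B|\le Cr^{d-1}h$ for every ball $B$ of diameter $r$.

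One period of $N$ is covered by $Cr^{1-d}$ such balls. This is clear if $r=r_0$. If $r=s$, it holds because $N$ lies within $2s$ of $\partial P$. Thus $\theta(s+h)-\theta(s)\le Ch$. Finally, $\theta(0+)=\theta(0)$ because $\partial P$ is null. ∎

At the moment of a topological change, different natural definitions of the function spaces can disagree. The next lemma shows that this is rare.

**Lemma 5.** *The following hold for all but countably many $t\in(0,T)$.*

*(i) Every $w\in H^1(\mathbb T)$ that vanishes a.e. outside $\Omega(t)$ lies in $H^1_0(\Omega(t))$.*

*(ii) Every divergence-free $G\in L^2(\mathbb T)^d$ that vanishes a.e. outside $\Omega(t)$ is orthogonal to $\nabla H^1(\Omega(t))$.*

*The same holds for $P_s\subset Y$, for all but countably many $s>0$.*

*Proof.* In either case the functions in question form an increasing family $X_t$ of closed subspaces of a separable Hilbert space. The spaces $X_t\ominus\overline{\bigcup_{t'<t}X_{t'}}$ are mutually orthogonal, so only countably many are nonzero. It therefore suffices to treat elements of $X_{t'}$ with $t'<t$.

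Let $\eta$ be a Lipschitz function of $\tau$, equal to $1$ for $\tau\le t'$ and to $0$ for $\tau\ge(t+t')/2$. In (i), $w\in H^1_0(\varepsilon E)$, and so $w=\eta w\in H^1_0(\Omega(t))$. In (ii), let $w\in H^1(\Omega(t))$. Then $\eta w\in H^1(\varepsilon E)$ extends to $H^1(\mathbb T)$, and $\int G\cdot\nabla w=\int G\cdot\nabla(\eta w)=0$. For $P_s$, use $\mathsf d_P$ in place of $\tau$. ∎

## 3. A Morrey estimate for the flow

Let $v(t)$ be the Stokes flow in $\Omega(t)$. It is the orthogonal projection of a continuous curve in $H_0^1(\varepsilon E)^d$ onto an increasing family of closed subspaces, so it is measurable in $t$. Fix $t$ and omit it from the notation.

De Rham's theorem gives a periodic pressure $p$. The functional $w\mapsto\int(\varepsilon^2\nabla v:\nabla w-f\cdot w)$ vanishes on the divergence-free fields in $H_0^1(\varepsilon U_j)^d$. So (J2) gives $p\in L^2(\varepsilon U_j)$ and

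$$\inf_a\|p-a\|_{L^2(\varepsilon U_j)}\le C\varepsilon\,\big\|\varepsilon|\nabla v|+|f|\big\|_{L^2(\varepsilon U_j)} .$$

Combine this with (8), and apply Poincaré's inequality in each cell, using that $v$ vanishes on the skeleton. We get

$$\|v\|_{L^2(A)}+\|\nabla\Pi p\|_{L^2(A)}+\varepsilon^{-1}\|p-\Pi p\|_{L^2(A\cap\Omega)}\le C\big\|\varepsilon|\nabla v|+|f|\big\|_{L^2(A^+)}.\tag{11}$$

Testing with $v$ gives $\|v\|_{L^2(\mathbb T)}+\varepsilon\|\nabla v\|_{L^2(\mathbb T)}\le C$. We normalise $\int_{\mathbb T}\Pi p=0$, so that $\|p\|_{L^2(\Omega)}\le C$.

**Lemma 6.** *There is $\alpha\in(0,\frac12]$ such that $\int_{B_r}|v|\le Cr^{d-1+\alpha}$ for every ball of radius $r\le1$.*

We use the compactness method of Avellaneda and Lin [15], which Shen [16] applied to periodic Stokes flow. Here the pores differ from cell to cell, so we recover a Darcy law in the limit from the energy identity alone.

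*Proof.* Let $H(r)=r^{-d}\int_{B_r}\varepsilon^2|\nabla v|^2$. We claim that there are $\alpha$, $\kappa\in(0,\frac14)$ and $n\in\mathbb N$ such that, for concentric balls,

$$H(\kappa r)\le\kappa^{2\alpha-2}\max(H(r),n)\qquad\text{if } n\varepsilon\le r\le\tfrac14.\tag{12}$$

The numbers $\alpha$ and $\kappa$ are specified below. They depend only on the constant in (11).

Suppose (12) fails for every $n$. Rescale the $n$-th counterexample to the unit ball. With $\Lambda^2=\max(H(r),n)$, divide $v$ and $f$ by $\Lambda$, and divide $p$ and $\Pi p$ by $r\Lambda$. The resulting $v_n,f_n,p_n,\pi_n$ satisfy the Stokes system and (11), with $\varepsilon_n=\varepsilon/r\to0$ and $f_n\to0$ uniformly. The measures $e_n=\varepsilon_n^2|\nabla v_n|^2dx$ satisfy

$$e_n(B_1)\le1,\qquad e_n(B_\kappa)>\kappa^{d-2+2\alpha}.$$

Subtract a common constant from $p_n$ and $\pi_n$, and pass to a subsequence. On $B_{3/4}$ we have $v_n\rightharpoonup\bar v$ in $L^2$, $\pi_n\rightharpoonup\pi$ in $H^1$ and $e_n\overset*\rightharpoonup e$. Moreover $p_n-\pi_n\to0$ in $L^2$ of the fluid region, and $\operatorname{div}\bar v=0$.

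Test the Stokes system with $\psi v_n$, where $\psi\in C_c^\infty(B_{3/4})$. The viscous term containing $\nabla\psi$ is $O(\varepsilon_n)$, and $\pi_n\to\pi$ strongly in $L^2$. Hence

$$\int\psi\,de=\int\pi\,\bar v\cdot\nabla\psi=-\int\psi\,\bar v\cdot\nabla\pi .$$

By (11), $\int_B(|\bar v|^2+|\nabla\pi|^2)\le C_0\,e(\overline B)$ for balls $B\Subset B_{3/4}$. Thus $a=\nabla\pi$ and $b=-\bar v$ satisfy

$$|a|^2+|b|^2\le C_0\,a\cdot b\quad\text{a.e.}$$

Define $\mathcal A=I$ where $a=0$, and elsewhere

$$\mathcal A=I-\frac{a\otimes a}{|a|^2}+\frac{b\otimes b}{a\cdot b}.$$

Then $\mathcal Aa=b$, $\ 0\le\mathcal A\le(1+C_0)I$, and $\det\mathcal A=a\cdot b/|a|^2\ge1/C_0$ where $a\neq0$. So $\pi$ solves the uniformly elliptic equation $\operatorname{div}(\mathcal A\nabla\pi)=0$.

De Giorgi's Hölder estimate and Caccioppoli's inequality give $e(\overline B_\kappa)\le C_1\kappa^{d-2+2\alpha_0}$. Here $C_1$ and $\alpha_0\in(0,1)$ depend only on $C_0$ and $d$. With $\alpha=\alpha_0/2$ and $C_1\kappa^{\alpha_0}<1$, this contradicts the lower bound on $e_n(B_\kappa)$. So (12) holds.

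Iterating (12) and using (11), we obtain

$$r^{-d}\int_{B_r}(|v|^2+\varepsilon^2|\nabla v|^2)\le Cr^{2\alpha-2}\qquad(\varepsilon\le r\le1).$$

This proves the lemma for $r\ge\varepsilon$. For $r<\varepsilon$, the embedding $H^1\subset L^6$ on $B_\varepsilon$ gives

$$r^{-d}\int_{B_r}|v|\le C(\varepsilon/r)^{d/6}\varepsilon^{\alpha-1}\le Cr^{\alpha-1},$$

since $d/6\le\frac12\le1-\alpha$. ∎

## 4. The concentration

We use the following *interior compactness* several times. Suppose that functions on a cylinder are uniformly bounded, have gradients bounded in $L^2$, and solve the transport equation with divergence-free drifts bounded in $L^1$. Then they are precompact in $L^2$, by the Aubin–Lions–Simon lemma.

**Lemma 7.** *For an admissible front and its Stokes flow, there is a unique $u$ satisfying (b), and $\|\nabla u\|_{L^2(Q)}\le C$. Let $\beta$ be convex, $C^1$ and piecewise $C^2$, and let $\psi\ge0$ be smooth. For a.e. $t_1<t_2$, and also for $t_1=0$,*

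$$
\begin{aligned}
\Big[\int_{\Omega(t)}\beta(u)\psi\Big]_{t_1}^{t_2}+\iint\beta''(u)|\nabla u|^2\psi\le{}&\iint\Big[\beta(u)(\partial_t\psi+v\cdot\nabla\psi)-\nabla\beta(u)\cdot\nabla\psi+\beta'(u)F(u)\psi\Big]\\
&+\beta(\rho)\int_{\Omega(t_2)\setminus\Omega(t_1)}\psi(\tau(x),x)\,dx .
\end{aligned}\tag{13}
$$

*The double integrals are over $Q\cap\{t_1<t<t_2\}$.*

*Proof. Existence.* Extend $\chi$ by $1_{\varepsilon P}$ for $t\le0$ and by $1_{\Omega(T)}$ for $t\ge T$. Let $a_n$ be $1/n$ plus a space-time mollification of $\chi$ at scale $1/n$, so that $\partial_ta_n\ge0$. Let $v_n$ be a mollification of $v$. On all of $\mathbb T$, solve the uniformly parabolic problem

$$\partial_t\big(a_n(u_n-\rho)\big)+v_n\cdot\nabla u_n-\operatorname{div}(a_n\nabla u_n)=a_nF(u_n),\qquad u_n(0)=u_0 .$$

The constants $0$ and $\rho$ are a subsolution and a supersolution, so $0\le u_n\le\rho$. Testing with $u_n-\rho$ bounds $\iint a_n|\nabla u_n|^2$. On compact subsets of $Q$ we eventually have $a_n=1+1/n$, so interior compactness applies. Since $\sqrt{a_n}\to\chi$ and $v_n\to v$ in $L^2$, a subsequential limit satisfies (2).

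*The inequality.* We use the convexity argument of Alt and Luckhaus [17]. Extend $\tau$ to a Lipschitz function on $\mathbb T$. The bi-Lipschitz map $(t,x)\mapsto(t+\tau(x),x)$ sends $(0,\infty)\times\varepsilon E$ onto $\{x\in\varepsilon E,\ t>\tau(x)\}$. The latter set is therefore an $H^1$ extension domain. By density, (2) holds for every $\varphi\in H^1(Q)$ that vanishes near $t=T$.

Let $\hat u=u$ in the fluid and $\hat u=\rho$ in the solid. For $t\le0$, let $\hat u$ equal its initial value $\hat u_0$. Suppose first that $\psi$ vanishes near and after $T$, and put

$$\varphi(t,x)=\frac1h\int_t^{t+h}\beta'(\hat u)\psi\,dt' .$$

Because $\Omega(t)$ increases, the restriction of $\varphi$ to $Q$ involves only fluid values. Hence $\varphi\in H^1(Q)$, and $\nabla\varphi\to\nabla(\beta'(u)\psi)$ in $L^2(Q)$ as $h\to0$. By convexity,

$$
\begin{aligned}
-\iint_Q(u-\rho)\partial_t\varphi-\int_{\varepsilon P}(u_0-\rho)\varphi(0)
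&=\int_0^T\!\!\int_{\mathbb T}\frac{\hat u(t)-\hat u(t-h)}h\,\beta'(\hat u(t))\,\psi\\
&\ge\int_0^T\!\!\int_{\mathbb T}\frac{\beta(\hat u(t))-\beta(\hat u(t-h))}h\,\psi .
\end{aligned}
$$

The last expression tends to $-\iint\beta(\hat u)\partial_t\psi-\int\beta(\hat u_0)\psi(0)$. Since $v(t)\in H^1_0(\Omega(t))^d$ is divergence-free,

$$\int uv\cdot\nabla(\beta'(u)\psi)=\int\beta(u)\,v\cdot\nabla\psi .$$

Now multiply $\psi$ by time cutoffs tending to $1_{[t_1,t_2]}$, and write $\beta(\hat u)=\chi\beta(u)+(1-\chi)\beta(\rho)$. Integrating the second summand in time, for each $x$, produces the last term of (13).

The choice $\beta=(u-\rho)^2$, $\psi=1$ bounds $\nabla u$. For the difference $w$ of two solutions, extended by zero, the same argument gives $\int w(t)^2\le C\int_0^t\int w^2$. This proves uniqueness. ∎

Let $2\gamma=\min(\alpha,\alpha_1)$, and write

$$Q_r(t,x)=Q\cap\big((t-r^2,t)\times B_r(x)\big).$$

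For a cutoff $\psi$ on such a cylinder and bounded $\beta,\beta'$, the drift term, the reaction term and the last term of (13) are all $O(r^{d+2\gamma})$. This follows from Lemmas 3 and 6. The natural size of the other terms is $r^d$. We absorb the errors by an iteration in the style of Kilpeläinen and Malý [18].

**Lemma 8.** *Let $(t,x)\in Q$ be a Lebesgue point of $u$ for these cylinders. Let $r\le\frac14$ and $k\in[0,\rho]$, and fix a sign. If $t\ge r^2$, or if $(u_0-k)_\pm=0$ on $B_r(x)$, then*

$$(u(t,x)-k)_\pm\le C\Big(r^{-d-2}\iint_{Q_r(t,x)}(u-k)_\pm^2\Big)^{1/2}+Cr^\gamma .$$

*Proof.* We treat the plus sign; the other case is the same. Put

$$b(k,r)=\Big(r^{-d-2}\iint_{Q_r}(u-k)_+^2\Big)^{1/2}+r^\gamma .$$

Let $\eta$ be a standard cutoff, equal to $1$ on the cylinder of radius $r/2$ and to $0$ near the parabolic boundary of the cylinder of radius $r$. Let $w=(u-k)_+\eta$. Inequality (13), with $\beta=(u-k)_+^2$ and $\psi=\eta^2$, gives

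$$\operatorname*{ess\,sup}_{t'<t}\int_{\Omega(t')}w^2+\iint_{Q_r}|\nabla w|^2\le Cr^db^2 .$$

By (10) applied to $w^2$, and Hölder's inequality, at each time

$$\|w^2\|_{L^{3/2}}\le Cr^{1-d/3}\|w\|_{L^2}\|\nabla w\|_{L^2}.$$

Integrating the power $3/2$ in time yields $\iint_{Q_{r/2}}(u-k)_+^3\le Cr^{d+2}b^3$. Since $(u-k-\Lambda b)_+^2\le(u-k)_+^3/(\Lambda b)$ for $\Lambda>0$, we obtain

$$b\big(k+\Lambda b(k,r),\,r/2\big)\le(C\Lambda^{-1/2}+2^{-\gamma})\,b(k,r).$$

Fix $\Lambda$ so that the factor is less than $1$. Set $r_i=2^{-i}r$, $k_0=k$ and $k_{i+1}=k_i+\Lambda b(k_i,r_i)$. The estimate applies at each step, so $b(k_i,r_i)\to0$ geometrically. Hence $k_i\uparrow k_\infty\le k+Cb(k,r)$, and $u(t,x)\le k_\infty$ at the Lebesgue point. ∎

**Proposition 9.** *There are $\nu\in(0,1)$ and a function $\bar u$ satisfying (5) and $|\bar u(0,\cdot)-u_0|\le C\varepsilon^\nu$.*

*Proof. Step 1: decay of oscillation above the pore scale.* Let $r^2\le t_0\le T$ and $C\varepsilon\le r\le\frac14$. Let $\omega(r)$ be the essential oscillation of $u$ on $Q_r=Q_r(t_0,x_0)$. We show, for a small fixed $\lambda$, that

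$$\omega(r/4)\le(1-\lambda/2)\,\omega(r)+Cr^\gamma/\lambda .\tag{14}$$

We use a logarithmic test function, as in Moser [19]. The constants in this step do not depend on $\lambda$. We may assume that $\omega=\omega(r)\ge r^\gamma/\lambda$.

We have $|\varepsilon P\cap B_{r/2}|\ge c_0r^d$. Fix $\kappa\le\frac14$ so that $B'=B_{(1-2\kappa)r}$ satisfies $|B_r\setminus B'|\le c_0r^d/8$. Take a spatial cutoff $0\le\eta\le1$, supported in $B_r$ and equal to $1$ on $B_{(1-\kappa)r}$. The measures $\mu_t=\chi(t)\eta^2dx$ increase in $t$, and their mass $|\mu_t|$ is at least $c_0r^d$.

Choose $t_1\in(t_0-r^2,t_0-r^2/4)$ outside a null set. Let $w$ be one of the two functions

$$\big(u-\operatorname*{ess\,inf}_{Q_r}u\big)/\omega,\qquad \big(\operatorname*{ess\,sup}_{Q_r}u-u\big)/\omega,$$

chosen so that $w(t_1)\ge\frac12$ on at least half the mass of $\mu_{t_1}$. On the range of $u$ in $Q_r$, define

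$$\beta(u)=\log\frac2{w+\lambda}\in[0,\ell],\qquad \ell=\log\frac2\lambda .$$

On this range $\beta''=(\beta')^2$. Extend $\beta$ affinely outside it. Then $|\beta'|\le1/(\lambda\omega)\le r^{-\gamma}$. Also $r^\gamma\le\lambda\rho$, so $\ell\le Cr^{-\gamma}$ and $|\beta(\rho)|\le Cr^{-\gamma}$.

Thus the three error terms in (13), with $\psi=\eta^2$, are $O(r^d)$. Young's inequality gives, for a.e. $t\in(t_1,t_0)$ and small $\lambda$,

$$\int\beta(u)\,d\mu_t+\frac12\int_{t_1}^t\!\int|\nabla\beta(u)|^2d\mu_{t'}\,dt'\le\Big(\frac\ell2+\log4\Big)|\mu_{t_1}|+Cr^d\le\frac9{16}\,\ell\,|\mu_t| .$$

By Chebyshev's inequality, $W=(\beta(u)-\frac34\ell)_+$ vanishes on a quarter of the mass of $\mu_t$. Hence it vanishes on a subset of $\Omega(t)\cap B'$ of measure at least $c_0r^d/8$.

Apply (9) to $W$, and Poincaré's inequality on $B'$ to $\Pi W$. Since $r\ge C\varepsilon$, we have $(B')^+\subset B_{(1-\kappa)r}$. So for some constant $a$,

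$$\int_{\Omega(t)\cap B'}(W-a)^2\le Cr^2\int|\nabla\beta(u)|^2d\mu_t .$$

Because $W$ vanishes on a fixed fraction of $B'$, the same holds with $a=0$. Integrating in time gives $\iint_{Q_{r/2}}W^2\le C\ell r^{d+2}$.

Where $w\le\lambda$, we have $W\ge\ell/8$. Therefore

$$|Q_{r/2}\cap\{w\le\lambda\}|\le Cr^{d+2}/\ell .$$

Apply Lemma 8 with radius $r/4$, at the level corresponding to $w=\lambda$. It gives

$$w\ge\lambda-C\lambda\ell^{-1/2}-Cr^\gamma/\omega\quad\text{a.e. in }Q_{r/4}.$$

For small $\lambda$ this implies (14).

*Step 2: small times.* Apply Lemma 8 with $r=t^{1/4}$, taking for $k$ the maximum or minimum of $u_0$ on $\overline B_r(x)$. Since $|Q_r(t,x)|\le Ctr^d$, we get $|u(t,x)-u_0(x)|\le Ct^{\gamma/4}$.

*Step 3: conclusion.* For two Lebesgue points, put $R=\varepsilon+|x-x'|+|t-t'|^{1/2}$. We may assume that $R$ is small. If $\max(t,t')\le R$, Step 2 bounds the difference of the two values by a power of $R$. Otherwise, iterating (14) from $r=\sqrt R$ down to $CR$ does the same. Thus

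$$|u(t,x)-u(t',x')|\le C_1(\varepsilon+|x-x'|+|t-t'|)^\nu .$$

Define $\bar u(t,x)$ as the infimum of $u(t',x')+C_1(|x-x'|+|t-t'|)^\nu$ over all Lebesgue points $(t',x')$. It satisfies (5). The bound at $t=0$ follows from Step 2, since every point lies within $C\varepsilon$ of $\varepsilon P$. ∎

## 5. Existence when the rate is bounded below

For $\sigma\in(0,1)$, the **truncated problem** consists of (a)–(c), with $g$ replaced by

$$g_\sigma(u)=g(\min(u,1-\sigma)).$$

In Sections 5 and 6 we study this problem and write $g$ for $g_\sigma$. Its fronts are admissible with $m=g(1-\sigma)$ and $M=g(0)$.

**Proposition 10.** *The truncated problem has a solution for every $\varepsilon$ and $T$.*

*Proof. The scheme.* Let $h=T/n$, $t_i=ih$ and $\mathsf d_\varepsilon(x,z)=\mathsf d(x/\varepsilon,z/\varepsilon)$. Suppose that an admissible front $\tau_i$ on $[0,t_i]$ has been constructed, with its flow and its concentration $u$ from Lemma 7. Put

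$$\Sigma_i=\overline{\Omega(t_i)},\qquad V_i(x)=g(u_*(t_i,x))\quad(x\in\Sigma_i).$$

To start, take $\tau_0=0$, $\Sigma_0=\varepsilon\overline P$ and $V_0=g(u_0)$. The function $V_i$ is upper semicontinuous with values in $[m,M]$. We can therefore define

$$\phi_i(z)=\min_{x\in\Sigma_i}\frac{\mathsf d_\varepsilon(x,z)}{V_i(x)},\qquad \tau_{i+1}=\tau_i+\min(\phi_i,h).$$

The function $\phi_i$ is Lipschitz and vanishes exactly on $\Sigma_i$. Along a geodesic from $z$ to a minimiser $x$, it decreases at rate at least $1/V_i(x)$. In particular, $\Sigma_{i+1}=\{\phi_i\le h\}$. If $x'$ is a minimiser for $z'$, then

$$\phi_i(z)-\phi_i(z')\le\mathsf d_\varepsilon(z,z')/V_i(x').$$

At $z\in\Sigma_{i+1}\setminus\Sigma_i$, the front $\tau_{i+1}$ and all later fronts have the same descending slope as $\phi_i$. Hence

$$\frac1{\sup V_i}\le S\tau(z)\le\frac1{\inf V_i},\tag{15}$$

where the supremum and infimum are over $\{x\in\Sigma_i:\mathsf d_\varepsilon(x,z)\le2Mh\}$. So $\tau_{i+1}$ is admissible. By uniqueness in Lemma 7, its concentration extends the previous one. After $n$ steps we obtain $(\tau^h,v^h,u^h)$ on $[0,T]$.

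*The limit in (a) and (b).* Along a subsequence, $\tau^h$ converges uniformly to an admissible front $\tau$. Then $\chi^h\to\chi$ a.e., and each compact subset of $Q$ eventually lies in $Q^h$. By interior compactness we may assume that

$$\chi^hu^h\to\chi u,\qquad \chi^h\nabla u^h\rightharpoonup\chi\nabla u\qquad\text{in }L^2 .$$

Fix $t$ such that $\{\tau=t\}$ is null and Lemma 5 holds. The velocities $v^h(t)$ are bounded in $H^1$, and their pressures are bounded in $L^2$. Any weak limit solves the Stokes system in $\Omega(t)$ with an $L^2$ pressure, and vanishes outside $\Omega(t)$. By Lemma 5(i), it is the variational solution $v(t)$. Thus $v^h\rightharpoonup v$ in $L^2((0,T)\times\mathbb T)$, and (2) passes to the limit.

*The limit in (c).* Let $0<t_0=\tau(x_0)<T$ and $\delta>0$. Write $u^*,u_*$ for the values at $(t_0,x_0)$. Near this point, $u_*-\delta\le u\le u^*+\delta$ a.e. in $Q$. Apply Lemma 8 to $u^h$ with a small fixed radius, and use the strong convergence in $L^2$. For small $h$ we get

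$$u_*-2\delta\le u^h\le u^*+2\delta$$

a.e. in $Q^h$, on a neighbourhood of $(t_0,x_0)$ independent of $h$. By (15), on a fixed neighbourhood of $x_0$,

$$a_-:=\frac1{g(u_*-2\delta)}\le S\tau^h\le\frac1{g(u^*+2\delta)}=:a_+ .$$

Lemma 1(i) gives $\tau^h(x_0)-\tau^h(z)\le a_+\mathsf d_\varepsilon(x_0,z)$ for $z$ near $x_0$. For each small $l>0$, Lemma 1(ii) gives a point $z^h$ with $\tau^h(x_0)-\tau^h(z^h)=l\ge a_-\mathsf d_\varepsilon(x_0,z^h)$. Both statements survive the limit $h\to0$. Hence $a_-\le S\tau(x_0)\le a_+$. Letting $\delta\to0$ gives (3). ∎

**Proposition 11.** *Let $(\tau,v,u)$ solve the truncated problem. Suppose $\tau$ is differentiable at $x_0\in\varepsilon E$ and $0<t_0=\tau(x_0)<T$. Then $u^*=u_*$ at $(t_0,x_0)$, and $\varepsilon g(u)|\nabla\tau|=1$ there.*

*Proof.* We have $\varepsilon|\nabla\tau(x_0)|=S\tau(x_0)>0$. Consider $u_r(t,x)=u(t_0+r^2t,x_0+rx)$ as $r\to0$. The rescaled fluid regions converge locally to $\mathbb R\times H$, where $H=\{x:\nabla\tau(x_0)\cdot x<0\}$.

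By (13) with $\beta=u^2$, the gradients of $u_r$ are locally bounded in $L^2$, up to the boundary. By Lemma 6, the rescaled drifts $rv$ tend to $0$ in $L^1_{\rm loc}$. So, by interior compactness, a subsequence of $u_r$ converges in $L^2_{\rm loc}$ to a bounded function $U$ on $\mathbb R\times H$. The limit of (2) is

$$\iint_{\mathbb R\times H}\big[(U-\rho)\partial_t\varphi-\nabla U\cdot\nabla\varphi\big]=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^{1+d}).$$

The even reflection of $U$ is a bounded entire solution of the heat equation, hence a constant $k$. By Lemma 8, the essential supremum of $|u-k|$ on $Q\cap\{|t-t_0|<r^2,\ |x-x_0|<r\}$ tends to $0$ along the subsequence. Thus $u^*=u_*=k$, and (3) is an equality. ∎

## 6. Homogenisation when the rate is bounded below

**Proposition 12.** *For small $\varepsilon$, statements (B) and (C) hold for solutions of the truncated problem.*

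*Proof. The shapes.* Proposition 9 gives (5). Fix $x_0\in\varepsilon\overline E$ and put $w(x)=s_\varepsilon(\tau_\varepsilon(x),x_0)$. The function $s_\varepsilon(\cdot,x_0)$ is $C^1$ and strictly increasing, so

$$Sw=g\big(\bar u_\varepsilon(\tau_\varepsilon,x_0)\big)\,S\tau_\varepsilon .$$

By (3) and (5), $|Sw-1|\le C\varepsilon^\nu$ at all points within $C\varepsilon$ of $x_0$ where $0<\tau_\varepsilon<T$. Also $\{w=0\}=\varepsilon\overline P$ and $w\le MT$.

Apply Lemma 1 in the variable $y$, with $b=0$ and a fixed $R>\max\mathsf d_P+2MT$. We obtain

$$w(x_0)\le\mathsf d_P(x_0/\varepsilon)+C\varepsilon^\nu,$$

and, if $\tau_\varepsilon(x_0)<T$,

$$w(x_0)\ge\mathsf d_P(x_0/\varepsilon)-C\varepsilon^\nu .$$

Since $\tau_\varepsilon(x_0)<t$ is equivalent to $w(x_0)<s_\varepsilon(t,x_0)$, this proves (6).

*Compactness.* By Arzelà–Ascoli, along a subsequence $\bar u_\varepsilon\to u$ and $s_\varepsilon\to s$ uniformly. Here $u(0)=u_0$, $s(0)=0$ and $\partial_ts=g(u)\ge m$. For each $x$, the function $s(\cdot,x)$ is strictly increasing. So for a.e. $(t,x)$, the value $s(t,x)$ avoids the countable exceptional set of Lemma 5.

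We use the standard two-scale compactness results [20], which hold along subsequences:

* A sequence bounded in $L^2$ has a two-scale limit.
* If $w_\varepsilon\rightharpoonup w$ in $H^1$, then $\nabla w_\varepsilon$ has a two-scale limit $\nabla w+\nabla_yw_1$, with $w_1$ periodic in $y$.
* If $w_\varepsilon$ and $\varepsilon\nabla w_\varepsilon$ are bounded in $L^2$, their limits have the form $w_0$ and $\nabla_yw_0$.

Time may be included as a parameter. Consider the open set

$$\mathcal P=\{(t,x,y):0<t<T,\ y\in P_{s(t,x)}\}.$$

Its boundary is null by Lemma 4. By (6), if $\Phi\in C_c^\infty(\mathcal P)$, then $\Phi(t,x,x/\varepsilon)$ is supported in $Q_\varepsilon$ for small $\varepsilon$. If instead $\Phi$ is supported away from $\overline{\mathcal P}$, then $\Phi(t,x,x/\varepsilon)$ eventually vanishes on $Q_\varepsilon$. Hence $\chi_\varepsilon$ two-scale converges to $1_{\mathcal P}$. Moreover, two-scale limits of functions supported in $Q_\varepsilon$ vanish outside $\mathcal P$. The same holds at each fixed time.

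*Darcy's law.* Fix $t$ such that $s(t,x)$ is not exceptional for a.e. $x$. By (11), along a further subsequence $\Pi p_\varepsilon\rightharpoonup p$ in $H^1(\mathbb T)$, and in the two-scale sense

$$v_\varepsilon\to v_0,\qquad \varepsilon\nabla v_\varepsilon\to\nabla_yv_0,\qquad \nabla\Pi p_\varepsilon\to\nabla p+\nabla_yp_1,\qquad \chi_\varepsilon\frac{p_\varepsilon-\Pi p_\varepsilon}\varepsilon\to p_2 .$$

For a.e. $x$ we have $\operatorname{div}_yv_0=0$, and Lemma 5(i) gives $v_0\in H^1_0(P_s)^d$, where $s=s(t,x)$.

Test the Stokes system with oscillating functions supported in the fluid, writing $p_\varepsilon=\Pi p_\varepsilon+(p_\varepsilon-\Pi p_\varepsilon)$. In the limit, for a.e. $x$,

$$\int_{P_s}\big[\nabla_yv_0:\nabla\Phi+(\nabla p+\nabla_yp_1-f)\cdot\Phi-p_2\operatorname{div}\Phi\big]\,dy=0$$

for all $\Phi\in C_c^\infty(P_s)^d$. By density this holds for all $\Phi\in H^1_0(P_s)^d$. For divergence-free $\Phi$, the terms with $p_1$ and $p_2$ vanish. Thus $v_0=w_{f-\nabla p}$.

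The weak limit of $v_\varepsilon$ is therefore $v=K(s)(f-\nabla p)$, and it is divergence-free. This uniformly elliptic problem determines $p$ with mean zero. So the further subsequence, which depended on $t$, was not needed. Strong convergence of the pressure follows from (11) and Rellich's theorem.

*Transport.* By (9), $\Pi u_\varepsilon\rightharpoonup u$ in $L^2(0,T;H^1)$. Along a subsequence, in the two-scale sense,

$$\chi_\varepsilon\nabla u_\varepsilon\to G,\qquad \nabla\Pi u_\varepsilon\to\nabla u+\nabla_yu_1,\qquad \chi_\varepsilon\frac{u_\varepsilon-\Pi u_\varepsilon}\varepsilon\to u_2 .$$

Integration by parts against test functions in $C_c^\infty(\mathcal P)$ gives, for a.e. $(t,x)$,

$$G=\nabla u+\nabla_y(u_1+u_2)\ \text{ in }P_s,\qquad u_1+u_2\in H^1(P_s).$$

Next use $\varphi=\varepsilon\Phi(t,x,x/\varepsilon)$ in (2), for arbitrary $\Phi\in C_c^\infty((0,T)\times\mathbb T\times Y)$. The convective term equals $-\iint\varphi\,v_\varepsilon\cdot\nabla u_\varepsilon=O(\varepsilon)$. So $\operatorname{div}_yG=0$ on $Y$. By Lemma 5(ii), $G$ is orthogonal to $\nabla H^1(P_s)$.

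Thus $G$ is the minimising field in the definition of $D(s)$, with $\xi=\nabla u$. Consequently $\int_YG=D(s)\nabla u$.

We now have uniform convergence of $u_\varepsilon$, and the weak limits

$$\chi_\varepsilon\rightharpoonup\theta(s),\qquad v_\varepsilon\rightharpoonup v,\qquad \chi_\varepsilon\nabla u_\varepsilon\rightharpoonup D(s)\nabla u .$$

Passing to the limit in (2) gives the first line of (4), including its initial condition. ∎

## 7. Proof of the theorem

We return to the original $g$. The constants obtained so far degenerate as $\sigma\to0$. The limit problem, however, obeys a bound independent of $\sigma$. Using Lemma 4, define

$$\Lambda=\frac{\rho\operatorname{Lip}(\theta)\operatorname{Lip}(g)}{\theta(0)}+\operatorname{Lip}(F),\qquad k(t)=1-(1-\max u_0)e^{-\Lambda t},\qquad \sigma=\frac{1-k(T)}3 .$$

**Step 1.** *Every limit in Proposition 12, for this $\sigma$ and on any interval $[0,T']\subset[0,T]$, satisfies $u\le k(t)\le1-3\sigma$.*

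Write $\theta$ for $\theta(s(t,x))$. Then $0\le\partial_t\theta\le\operatorname{Lip}(\theta)\,g_\sigma(u)$. The function $w=u-k$ satisfies

$$\partial_t(\theta w)+\operatorname{div}(wv-D\nabla w)=(\rho-k)\partial_t\theta+\theta\big(F(u)-\Lambda(1-k)\big).$$

Where $w>0$, we have $g_\sigma(u)\le g(k)\le\operatorname{Lip}(g)(1-k)$ and $F(u)\le\operatorname{Lip}(F)(1-k)$. So the right-hand side is nonpositive there.

Test with the forward time average of $w_+$ times a time cutoff, as in Lemma 7. The time term is handled by the elementary inequality

$$(\theta w-\tilde\theta\tilde w)\,w_+\ge\tfrac12\big(\theta w_+^2-\tilde\theta\tilde w_+^2\big)\qquad(\theta\ge\tilde\theta\ge0).$$

In the limit the drift term vanishes and the diffusion term has a good sign. Hence $\int\theta w_+^2$ is bounded by its initial value, which is zero.

**Step 2.** *There is $\varepsilon_0$ such that, for $\varepsilon\le\varepsilon_0$ and $T'\le T$, every solution of the truncated problem on $[0,T']$ satisfies $u\le1-2\sigma$.*

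Otherwise take counterexamples with $\varepsilon_n\to0$ and $T_n\to T_\infty$. The restriction of a solution to a shorter interval is a solution. So Proposition 12 and Step 1 give

$$\limsup_n\ \max_{[0,T'']\times\mathbb T}\bar u_n\le1-3\sigma$$

for every $0<T''<T_\infty$. By Proposition 9, this also holds for $T''=0$. The uniform Hölder bound extends it to the intervals $[0,T_n]$. This contradicts (5).

**Step 3: existence.** For $\varepsilon\le\varepsilon_0$, the solution from Proposition 10 never reaches the truncation level. It is therefore a weak solution of (1) on $[0,T]$.

**Step 4: every weak solution solves the truncated problem.** Let $(\tau,v,u)$ be a weak solution with $\varepsilon\le\varepsilon_0$. By (d), its front is admissible for some $m'>0$. Hence Lemma 8 applies to it, with constants $C',\gamma'$ that may depend on the solution.

Let $T'\in[0,T]$ be the largest time such that $u\le1-\sigma$ a.e. before $T'$. By Step 2, $u\le1-2\sigma$ before $T'$. Suppose $T'<T$. Lemma 8, at the level $1-2\sigma\ge\max u_0$, gives

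$$u\le1-2\sigma+C'\sqrt h/r+C'r^{\gamma'}\qquad\text{a.e. for }t<T'+h .$$

Choosing first $r$ and then $h$ small contradicts the maximality of $T'$. So $T'=T$.

Thus the weak solutions of (1) are exactly the solutions of the truncated problem, and they all satisfy $u\le1-2\sigma$. After decreasing $\varepsilon_0$, (5) also gives $\bar u_\varepsilon\le1-\sigma$. The truncation therefore affects neither $s_\varepsilon$ nor the limit system. Propositions 11 and 12 now give the remaining assertions of (A), (B) and (C). ∎

**Remark (complete dissolution is covered).** Take $F(u)=-au$ with $a$ large. The argument of Step 1 then works with the constant $k=\max(\frac12,\max u_0)$, and gives $s\ge g(k)t$. Fix $t>\max\mathsf d_P/g(k)$. By (6), $\Omega_\varepsilon(t)=\varepsilon E$ for small $\varepsilon$. In this example the theorem follows the mineral through every topological change until none of it remains.
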